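\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\St}[1]{\medskip\noindent\underline{Statement #1.}\ }
\newcommand{\Pf}{\smallskip\noindent Proof.\ }
\newcommand{\End}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{ASYMPTOTICS FOR VOLTERRA LATTICE WITH STEP-LIKE INITIAL VALUES
OF SZEG\H O CLASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Volterra lattice is considered with bounded initial values whose two
halves have different spectra, finite-gap or of Cantor type. Under the
Szeg\H o and Blaschke conditions, imposed on only a part of each spectrum,
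the leading term at large time is proved to be a modulated reflectionless
solution, and its phase is found. No rate of approach to a background is
assumed. Infinitely many solitons and singular spectrum are allowed.
\end{abstract}

\section{Introduction}

The Volterra lattice
\begin{equation}\label{volt}
D_tc_n=c_n(c_{n+1}-c_{n-1}),\qquad c_n=c_n(t)>0,\quad n\in\mathbb Z,
\end{equation}
is integrated by inverse scattering when $c_n$ tends quickly to the same
constant at both ends \cite{man}. When the ends differ, a widening zone of
oscillations can form between them. Vereschagin \cite{ver} studied the
initial values
\begin{equation}\label{step}
c_{2n}(0)\to u^\pm,\qquad c_{2n+1}(0)\to v^\pm,\qquad n\to\pm\infty .
\end{equation}
He assumed fast convergence and absence of solitons, made the calculations
for $u^\pm=v^\pm$, and identified the leading term as $t\to\infty$ with a
Whitham-modulated one-gap solution.

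Most other work concerns the closely related Toda lattice. Its shock and
rarefaction problems go back to \cite{vdo,dkkz}. For constant backgrounds
approached exponentially fast they were treated in \cite{emt1,emt2}. The
error $O(t^{-1})$ in the modulation zone and the influence of eigenvalues
were obtained in \cite{empt,em}. The picture for other mutual positions of
the two spectral intervals is described in \cite{mic}. Short-range
perturbations of one finite-gap background were studied in \cite{kt}. For
one constant background, the recent paper \cite{lyz} requires three moments
of the perturbation. For two different finite-gap backgrounds the inverse
scattering transform is available \cite{emt0}.

The aim here is to find the leading term, phase included, without decay
assumptions. The initial values are any bounded positive sequence. Let $E_+$
and $E_-$ be the essential spectra of the right and left halves of the Lax
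operator. We cut both at a level $x^2=r$ and put
\begin{equation}\label{Er}
E(r)=\{x\in E_+:\ x^2\ge r\}\cup\{x\in E_-:\ x^2\le r\}.
\end{equation}
To $r$ there corresponds a velocity $\xi(r)$. The main result, Statement
5.5, says that along the ray $n=\xi(r)t$ the solution approaches the
reflectionless solution with spectrum $E(r)$ and phase (\ref{phase}). Apart
from regularity of $E(r)$ and of the cut, the only hypotheses are the
Szeg\H o and Blaschke conditions on the parts of the spectra kept in
(\ref{Er}) and near the cut. The discarded parts are arbitrary. In
particular (Statement 5.6) the result covers:
\begin{itemize}
\item summable perturbations of any two finite-gap backgrounds, including
(\ref{step}) with arbitrary $u^\pm,v^\pm>0$, locally uniformly off a
countable set of rays;
\item all data of Szeg\H o class with finite-gap spectra, for instance
tails $|n|^{-\alpha}\cos\beta n$ with $\alpha>1/2$, on almost every ray;
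\item steps between two different homogeneous Cantor spectra, when the cut
lies outside the spectra.
\end{itemize}
The price of this generality is that the error is $o(1)$, with no rate.
Rays that carry solitons or bound the zones are not treated, and for Cantor
spectra the convergence is proved ray by ray.

Section 2 introduces the spectral data. Section 3 describes the Riemann
problem in a form that needs no reflection coefficient. Section 4 contains
the reflectionless solutions, the modulation of the spectrum and the phase.

Section 5 contains the asymptotic analysis. We use a $g$-function as in
\cite{dvz}. The local parametrices are the matrices \cite{fik} of
polynomials orthogonal with respect to conformal images of pieces of the
spectral measure itself. A subharmonicity argument replaces the usual small
norm estimate. A different way of replacing explicit parametrices by a
priori bounds was proposed in \cite{pio}. The idea of recognising limit
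points as reflectionless operators is taken from \cite{rem}.

\section{Spectral data of the linear problem}

Let $c_n(0)$ be bounded and positive, and put $a_n=c_n^{1/2}$. The following
facts are standard \cite[Ch.~2, 12, 14]{tes}. The solution of (\ref{volt})
is global, and the operators
$(L(t)\psi)_n=a_{n-1}\psi_{n-1}+a_n\psi_{n+1}$ are unitarily equivalent.
Equation (\ref{volt}) is the compatibility condition for
\begin{equation}\label{lax}
L\psi=z\psi,\qquad
D_t\psi_n=za_n\psi_{n+1}-\tfrac12(z^2+c_n-c_{n-1})\psi_n .
\end{equation}
Write $[\psi]=(\psi_n,a_n\psi_{n+1})^T$. Let $C,S$ be the solutions of
(\ref{lax}) for which $([C],[S])$ is the unit matrix at $n=t=0$. They are
real entire functions of $z$, and $\det([C],[S])=1$ for all $n,t$.

Let $L_\pm$ be the restrictions of $L(0)$ to $\pm n\ge1$. Their essential
spectra $E_\pm$ are symmetric about $0$. Our spectral data are
\begin{equation}\label{m}
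\begin{split}
m_+(z)&=c_0(0)\langle\delta_1,(L_+-z)^{-1}\delta_1\rangle,\\
m_-(z)&=z+c_{-1}(0)\langle\delta_{-1},(L_--z)^{-1}\delta_{-1}\rangle .
\end{split}
\end{equation}
Put $W=m_++m_-$ and $w_\pm(x)=\Im m_\pm(x+i0)$. Then
$-1/W=\langle\delta_0,(L(0)-z)^{-1}\delta_0\rangle$. For nonreal $z$ the
solutions
\[
\psi^\pm=C\mp m_\pm S
\]
are square summable at $\pm\infty$ for every $t$.

The functions $m_\pm$, $W$, $-1/W$ are Herglotz functions: they map the
upper half-plane $\C_+$ to itself. A Herglotz function has bounded argument.
Hence the logarithm of its modulus lies in $L^p_{loc}(\R)$ for all
$p<\infty$, with norm controlled by the value at $z=i$.

For real $r$ put $\Sigma_+=\{x\in\R: x^2>r\}$ and
$\Sigma_-=\{x\in\R: x^2<r\}$. If $r>0$ we write $\lambda=\sqrt r$. If $r<0$,
all references to $\lambda$ are to be ignored. We factorise $W=W_+W_-$ by
\begin{equation}\label{fact}
W_-(z)=\exp\Big(\frac1\pi\int_{\Sigma_-}\frac{\arg W(x+i0)}{x-z}\,dx\Big).
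\end{equation}
By the exponential representation of $W$, the factor $W_\pm$ has bounded
argument and is analytic and positive on $\Sigma_\mp$.

\section{Riemann problem}

Fix $n,t$. Let $M_\pm$ be the functions (\ref{m}) of the shifted sequence
$c_{n+\cdot}(t)$, and let $\wh W=M_++M_-$. In $\C_+$ consider the matrix
\begin{equation}\label{Psi}
\Psi=([\psi^+],[\psi^-])=
\begin{pmatrix}1&1\\-M_+&M_-\end{pmatrix}\diag(\psi_n^+,\psi_n^-),
\qquad \det\Psi=\psi_n^+\psi_n^-\wh W=W .
\end{equation}
Uniformly in $n,t$,
\begin{equation}\label{herg}
|M_\pm|\le|z|+\|L\|^2/\Im z,\qquad |\wh W|\ge\Im z .
\end{equation}
Since $a_n\psi^+_{n+1}/\psi^+_n=-M_+$, equations (\ref{lax}) show that
\begin{equation}\label{inf}
z^ne^{tz^2/2}\psi_n^+\ \mbox{ is analytic and nonzero in }\
\overline\C\setminus[-\|L\|,\|L\|].
\end{equation}

The jump of $\Psi$ on the real axis will be described locally. From now on
$U$ is a disk centred on $\R$. \emph{Real analytic in $U$} means holomorphic
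in $U$ and real on $U\cap\R$. A pair of vector functions $(Y,X)$ in
$U\cap\C_+$ \emph{has type} $m$ if $\det(Y,X)=\pm1$ and both $X$ and $Y+mX$
are real analytic in $U$.

\St{3.1} The pair $([\psi^\pm],\pm[S])$ has type $m_\pm$. If $U$ does not
meet the spectrum of $L_\mp$, the pair $([\psi^\pm]/W,[\psi^\mp])$ has type
$-1/W$. If the types $m,m^\circ$ of two pairs differ by a real analytic
function, then $(Y,X)(Y^\circ,X^\circ)^{-1}$ is real analytic in $U$.

\Pf In the first two cases $Y+mX$ equals $[C]$ and $\mp[S]$ respectively.
The last matrix equals
$(Y+m^\circ X,X)(Y^\circ+m^\circ X^\circ,X^\circ)^{-1}$. \End

\St{3.2} In every half-disk $U\cap\C_+$ the function $\log|\psi_n^+|$ is the
Poisson integral of its boundary values. At almost every real point where
$w_+w_->0$,
\begin{equation}\label{two}
w_+\le|\psi_n^+|^2|\wh W|\le|W|^2/w_- .
\end{equation}

\Pf Both $\psi_n^+=C_n-m_+S_n$ and $1/\psi_n^+=\psi_n^-\wh W/W$ belong to
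the Smirnov class of the half-disk, so $\psi_n^+$ is outer there. The
Wronskian of $\psi^\pm$ with its complex conjugate is constant, which gives
$|\psi_n^\pm|^2\Im M_\pm=w_\pm$. Since $\Im M_\pm\le|\wh W|$, we get
$|\psi_n^\pm|^2|\wh W|\ge w_\pm$. Now use (\ref{Psi}). \End

\section{Reflectionless solutions and modulation of the spectrum}

A compact set $E\subset\R$ is \emph{homogeneous} if for some $\epsilon>0$ we
have $|E\cap(x-\delta,x+\delta)|\ge\epsilon\delta$ for all $x\in E$ and
$0<\delta<1$. Finite unions of nondegenerate intervals and many Cantor sets
of positive length are homogeneous.

Let $G(z,p)$ and $\omega(z,\cdot)$ be the Green function and harmonic
measure of $\Omega=\overline\C\setminus E$. Put $G(z)=G(z,\infty)$ and
$\omega=\omega(\infty,\cdot)$. For each bounded gap $(\alpha_j,\beta_j)$ put
\[
E_j=E\cap[\beta_j,\infty),\qquad \eta_j=\frac1{2\pi}\Delta\omega(\cdot,E_j).
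\]
By the maximum principle the signed measure $\eta_j$ satisfies
$|\eta_j|\le{\rm const}\cdot\omega$. In the finite-gap case the $\eta_j$ are
given by the normalised holomorphic differentials.

We recall the following from \cite{sy}. The set $E$ is regular for the
Dirichlet problem, $\omega$ is absolutely continuous, and
$\sum_j\max_{[\alpha_j,\beta_j]}G<\infty$. Let $\T(E)$ be the set of
two-sided Jacobi matrices with spectrum $E$ that are reflectionless, that is,
$M_+=-\overline{M_-}$ a.e.\ on $E$. (If the diagonal is not zero, its entry
at the origin is subtracted from $M_-$.) For such a matrix
$|\wh W|=2\Im M_\pm>0$ a.e.\ on $E$, and
\begin{equation}\label{What}
\wh W=\sqrt{(z-\min E)(z-\max E)}\,
\prod_i\frac{\sqrt{(z-\alpha_i)(z-\beta_i)}}{z-x_i},\qquad
x_i\in[\alpha_i,\beta_i].
\end{equation}
A point $x_i$ inside its gap is a pole of exactly one of $M_\pm$, and we put
$\varepsilon_i=\pm1$ accordingly. At the ends of the gap the sign is
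immaterial. The Abel map
\begin{equation}\label{abel}
\mathcal A_j=\frac12\sum_i\varepsilon_i
\big(\omega(x_i,E_j)-\omega(\alpha_i,E_j)\big)\pmod 1
\end{equation}
is a homeomorphism of $\T(E)$, with entrywise convergence, onto
$\prod_j\R/\mathbb Z$. For finitely many gaps it is inverted by theta
functions \cite[Ch.~9]{tes}, and the inverse depends continuously on the
ends of $E$.

Call a function $v$ \emph{tame} in $\Omega$, or in $\Omega\cap U$, if $|v|$
is majorised by the sum of a Green potential and a quasi-bounded harmonic
function. (Quasi-bounded means an increasing limit of bounded nonnegative
harmonic functions.) For $v=\log|f|$ this says that $f$ has bounded
characteristic and no singular inner factor. We use the following standard
properties.
\begin{itemize}
\item Tameness is preserved by sums, by conformal maps and by passing to a
smaller disk.
\item $\log|f|$ is tame if $f$ is analytic with bounded argument.
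\item $\log|M_\pm|$ and $\log|\wh W|$ are tame for matrices in $\T(E)$
\cite[Theorem D]{sy}.
\item A tame harmonic function is recovered from its boundary values. If
these vanish a.e.\ on both sides of $E\cap U$, it tends to zero at $E\cap U$.
\end{itemize}

From now on $E=E(r)$ is the set (\ref{Er}), and $\mathcal P_\pm$ is the set
of eigenvalues of $L_\pm$ in $\Sigma_\pm\setminus E$.

\medskip\noindent\underline{Definition.} A number $r\ne0$ is
\emph{admissible} if:
\begin{itemize}
\item[(i)] $E$ is nonempty and homogeneous, and $\lambda$ is neither a
boundary point of $E_+$ or $E_-$ in $\R$ nor an isolated eigenvalue of
$L(0)$, $L_+$ or $L_-$;
\item[(ii)] for both signs,
\begin{equation}\label{sz}
\int_{E\cap\Sigma_\pm}|\log w_\pm|\,d\omega<\infty,\qquad
\sum_{p\in\mathcal P_\pm}G(p)<\infty;
\end{equation}
\item[(iii)] if $\lambda\in E_+\cap E_-$, both $\log w_+$ and $\log w_-$ are
integrable near $\lambda$.
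\end{itemize}
A compact set $\mathcal R$ of admissible numbers is \emph{admissible} in
either of two cases. In the first, $\mathcal R$ is a single point. In the
second, each $E(r)$, $r\in\mathcal R$, is a finite union of intervals, and
the integrands $|\log w_\pm|\,d\omega/dx$ in (\ref{sz}) are uniformly
integrable over $r\in\mathcal R$.

\medskip
By (i) the point $\lambda$ has three possible positions. It may lie outside
$E_+\cup E_-$. It may lie inside both sets. Or it may lie inside exactly
one, and then $\pm\lambda$ are \emph{moving ends} of $E$. Define
\begin{equation}\label{xi}
K(z)=\frac12\Re z^2-\frac12\int x^2\,\omega(z,dx),\qquad
\xi(r)=-\lim_{z\to\sqrt r}\frac{K(z)}{G(z)} .
\end{equation}
Put $H=K+\xi(r)G$ and $\nu=\Delta H/2\pi$, and let $h$ be analytic in $\C_+$
with $\Re h=H$.

\St{4.1} Let $r$ be admissible. On each compact subset of $\Sigma_\pm$ the
ratios $\pm H/G$ (off $E$) and $\pm d\nu/d\omega$ (on $E$) lie between two
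positive constants. At a moving end, $h'$ vanishes to order exactly $1/2$.

\Pf Suppose first that $E^2=\{x^2:x\in E\}$ has $l<\infty$ gaps. Let
$\Pi(s)$ be the monic polynomial vanishing at its $2l+2$ ends. In the
variable $s=z^2$, the functions $G$ and $K$ are the real parts of integrals
of $\Pi_0/(2\sqrt\Pi)$ and $\Pi_1/(2\sqrt\Pi)$. Here $\Pi_0,\Pi_1$ are monic
of degrees $l$ and $l+1$, and the zeros of $\Pi_0$ lie in the open gaps. The
function $q(s)=(K/G)(\sqrt s)$, $s\in\R$, extends continuously to $E^2$ as
$\Pi_1/\Pi_0$. It tends to $\pm\infty$ as $s\to\pm\infty$.

For any real $\xi$, Rolle's theorem gives a zero of $\Pi_1+\xi\Pi_0$ in each
gap. Each solution of $q(s)=-\xi$ gives one more zero: $s$ itself if
$s\in E^2$, and another point by Rolle's theorem otherwise. As the degree is
$l+1$, the function $q$ is injective, hence increasing. On the real axis
\[
H=(q(x^2)-q(r))\,G,\qquad d\nu=(q(x^2)-q(r))\,d\omega ,
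\]
which proves the first claim. The same count shows that the zero at a moving
end is simple.

In general, fill in all but finitely many gaps of $E$, symmetrically. The
functions $G,K$ of these sets converge locally uniformly to those of $E$,
and the corresponding measures converge weakly. Near $\sqrt r$ the sets
coincide with $E$, so their functions $q$ converge near $r$. The limit is
constant on no interval, since otherwise some $K+\xi G$ would vanish
identically. By monotonicity, the constants in the first claim can therefore
be chosen independent of the approximation, and the inequalities pass to the
limit. By Hurwitz's theorem, a zero of higher order at a moving end could
arise only if the critical point in the adjacent gap tended to that end.
Then $H$ would vanish on this gap, which is impossible. \End

At a moving end, (\ref{xi}) reads $\Pi_1(r)+\xi\Pi_0(r)=0$. This is the
self-similar solution of the Whitham equations used in \cite{ver}.

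\St{4.2} Let $E_\pm$ be finite unions of nondegenerate intervals. Define
$\xi(r)$ for all real $r$ by (\ref{xi}), after discarding isolated points of
$E(r)$, and put $\xi(r)=0$ if nothing remains. Then $\xi$ is continuous, is
smooth outside a finite set, and tends to $\mp\infty$ as $r\to\pm\infty$.

\Pf Write $q_r$ for the function $q$ of $E(r)$. As $r\to r_0$ the set
$E(r)^2$ changes only in a shrinking neighbourhood of $r_0$. If $E(r_0)$ has
interior points, it follows that $q_r(s)\to q_{r_0}(s)$ for $s\ne r_0$.
Continuity then follows from
$q_r(r_0-\delta)\le q_r(r)\le q_r(r_0+\delta)$. Otherwise what remains of
$E(r)^2$ is at most the interval between $r$ and $r_0$, and then
$|\xi(r)|\le|r-r_0|/2$. Away from the ends of $E_\pm^2$ the coefficients of
$\Pi_0,\Pi_1$ are smooth in $r$. For large $|r|$ the set $E(r)$ does not
change. \End

Now we write down the phase. On $E$ put
\begin{equation}\label{rho}
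\varrho=\frac{2w_+}{|W_-|^2}\ \mbox{ on }\Sigma_+,\qquad
\varrho=\frac{|W_+|^2}{2w_-}\ \mbox{ on }\Sigma_- .
\end{equation}
Let $\kappa(p)=\pm1$ for $p\in\mathcal P_\pm$. If $\lambda\notin E$, then
$\arg W$ equals $0$ or $\pi$ near each of $\pm\lambda$, so $W_-$ is
meromorphic there. In that case let $\kappa(\pm\lambda)\in\{0,1,-1\}$ be the
order of $W_-$ at $\pm\lambda$, zeros counting positively. Elsewhere
$\kappa=0$. Put
\begin{equation}\label{shift}
\Theta_j(r)=\frac12\int\log\varrho\,d\eta_j
+\sum_p\kappa(p)\,\omega(p,E_j)+\frac{\omega(E_j)-1}2\pmod1 .
\end{equation}
The integral converges by (\ref{sz}) and the properties of $W_\pm$. The sum
converges modulo $1$, because $\omega(p,E_j)$ is within $O(G(p))$ of an
integer.

Let $\wh L(n,t;r)$ be the element of $\T(E(r))$ with
\begin{equation}\label{phase}
\mathcal A_j=\Theta_j(r)-n\,\omega(E_j)+\frac t2\int x^2\,d\eta_j\pmod1 .
\end{equation}
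This is the usual linear motion on the torus. Denote the squares of the
off-diagonal entries of $\wh L(n,t;r)$ by $\wh c_i(n,t;r)$, $i\in\mathbb Z$.

\section{Asymptotic solution of the Riemann problem}

We begin with the polynomials that will serve as local models. Let
$y=(\zeta+\zeta^{-1})/2$, $|\zeta|<1$, and let $N=N_k\to\infty$. For
$\chi\in\{0,1\}$ put
\[
\gamma(y)=-\log\zeta-\chi\,y\sqrt{y^2-1},\qquad V(y)=\chi Ny^2 .
\]
Let $\sigma$ be a finite measure on a compact interval $I$. Let $y_k$ be
conformal maps of a neighbourhood of $I$, real and increasing on $I$, that
converge to a map $y_\infty$ of the same kind. With $\wt E=[-1,1]$ put
\begin{equation}\label{muk}
\mu_k=(y_k)_*(y_k'\,d\sigma)+dy|_{\wt E\setminus y_k(I)},\qquad
\mu=\mu_\infty .
\end{equation}
Then the densities $\mu_k'$ converge to $\mu'$ in $L^1$, and the singular
parts converge weakly to the singular part $\mu^s$. We make two assumptions.
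\begin{itemize}
\item $\log\mu_k'\to\log\mu'$ in $L^1([-1,1],dy/\sqrt{1-y^2})$.
\item If $\chi=0$, the part of $\mu_k$ outside $[-1,1]$ consists of atoms at
$y_k(p)$, where $p$ runs over a set independent of $k\le\infty$. Their
coordinates $\zeta_{k,p}$ satisfy
$\sum_p\sup_k(1-|\zeta_{k,p}|)<\infty$.
\end{itemize}
For $\chi=0$ let $B_k$ be the Blaschke product with zeros $\zeta_{k,p}$, and
for $\chi=1$ let $B_k=1$. Let $\D_k$ be the outer function with
$|\D_k|^2=2\pi\mu_k'\sqrt{1-y^2}$ on the circle. Both are taken positive at
$\zeta=0$, and they converge to $B=B_\infty$ and $\D=\D_\infty$. Let $p_j$
be the orthonormal polynomials of $e^{-2V}d\mu_k$.

\St{5.1} For each fixed integer $j$,
$\ \zeta^jp_{N+j}e^{-V-N\gamma}\to B/\D$ locally uniformly in $|\zeta|<1$.

\medskip
For $\chi=0$ and a fixed measure this is the theorem of \cite{py1}, whose
trial polynomials we use. For $\chi=1$ compare \cite{tot}.

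\Pf Put $N'=N+j$ and $e_N=\zeta^{-j}e^{N\gamma}$. Consider functions
$P=pe^{-V}$ with $p$ a real polynomial of degree at most $N'$, and write
$P^*=P/e_N$. Since
\[
e^{-V-N\gamma}=\zeta^Ne^{-\chi N(1+\zeta^2)/2},
\]
the function $P^*$ is entire in $\zeta$, and $P^*(0)$ is a positive multiple
of the coefficient of $y^{N'}$ in $p$. So $P_k=p_{N'}e^{-V}$ maximises
$P^*(0)/\|P\|_{L^2(\mu_k)}$. At $y=\cos\theta+i0$ we have
$e_N=\exp i(N'\theta-\chi N\sin\theta\cos\theta)$. Hence the
Riemann--Lebesgue lemma applies to $e_N^{\pm2}$.

Let $Q=\sum Q_i\zeta^i$ be a real polynomial with $Q(0)=1$, and let
$f=(1-\zeta^2)^{2-\chi/2}Q$. We construct trial functions $P$ with
\begin{equation}\label{trial}
P^*(0)\to B(0),\qquad \sup_{[-1,1]}|P-2\Re(e_NB_kf)|\to0,\qquad
\int_{|y|>1}P^2d\mu_k\to0 .
\end{equation}

Let $\chi=0$. The zeros of $B_k$ are real, so
$|B_k'|\le{\rm const}\,|1-\zeta^2|^{-2}$, and $(B_kf)'$ is uniformly
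bounded. The Taylor coefficients $f_i$ of $B_kf$ therefore satisfy
$\sum_{i\ge l}|f_i|=O(l^{-1/2})$ uniformly in $k$. Take
\[
P=\sum_{i<N'}f_i\,(\zeta^{i-N'}+\zeta^{N'-i}).
\]
The first two relations in (\ref{trial}) are clear. At a zero of $B_k$ we
have $\sum_{i<N'}f_i\zeta^{i-N'}=-\sum_{i\ge N'}f_i\zeta^{i-N'}$, so there
$|P|\le{\rm const}\,(N^{-1/2}+|\zeta|^{N'/2})$. The third relation follows
by dominated convergence.

Let $\chi=1$. Let $\mathcal H_l$ be $e^{-V}$ times the $l$-th orthonormal
polynomial of $e^{-2V}dy$ on $\R$, that is, a scaled Hermite function. For
$l=N+O(1)$ the Plancherel--Rotach formulas \cite[Theorem 8.22.9]{sze} give
\[
\mathcal H_l=2\Re\big(\zeta^{N-l}e^{N\gamma}(\pi(1-\zeta^2))^{-1/2}\big)+o(1)
\]
locally uniformly in $(-1,1)$, and $\mathcal H_l\to0$ locally uniformly for
real $|y|>1$. Moreover $|1-y^2|^{1/4}|\mathcal H_l|\le{\rm const}$
\cite{aw}. Take
\[
P=4\sqrt\pi\,(y^2-1)\sum_iQ_i\mathcal H_{N'-2-i}.
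\]
As $4(y^2-1)\zeta^2=(1-\zeta^2)^2$, the last two relations in (\ref{trial})
follow. The first follows from Stirling's formula.

In both cases (\ref{trial}) gives
\[
\limsup\|P\|^2\le2\int_{-1}^1|f|^2\mu'dy+4\int_{[-1,1]}|f|^2d\mu^s .
\]
By Szeg\H o's extremal theorem the infimum of the right side over $Q$ is
$\D(0)^2$. Neither the singular part nor the power of $1-\zeta^2$ affects
it. Hence $\liminf P_k^*(0)\ge B(0)/\D(0)$.

Let $b_k\to b$ be the product of a fixed finite number of the factors of
$B_k$, and put $e=2\Re(e_Nb_k/\D_k)$. We work in $L^2([-1,1],\mu_k'dy)$.
Since $\D_k/\overline{\D_k}$ converges in measure, $\|e\|\to1$. Also
\[
\langle P_k,e\rangle=\frac1{2\pi i}\oint\frac{P_k^*\D_k}{b_k}\,
\frac{d\zeta}\zeta=\frac{P_k^*(0)\D_k(0)}{b_k(0)}+o(1).
\]
Indeed, $P_k$ is bounded at each fixed atom, so the residues at the zeros of
$b_k$ tend to zero. Thus $\limsup\|P_k-e\|^2\le2-2B(0)/b(0)$. On the circle
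\[
(P_k-e)\D_k/e_N=P_k^*\D_k-b_k-e_N^{-2}\,\overline{b_k}\,\D_k/\overline{\D_k}.
\]
The left side has norm $\sqrt2\,\|P_k-e\|$ in $L^2(d\theta/2\pi)$, and the
last term tends weakly to zero. So every weak limit of the bounded sequence
$P_k^*\D_k$ in $H^2$ lies within $2(1-B(0)/b(0))^{1/2}$ of $b$. Letting
$b\to B$ shows that this limit is $B$. \End

In particular $p_{N+j+1}/p_{N+j}\to1/\zeta$ near infinity, so the recurrence
coefficients converge to those of $[-1,1]$. Put $F_k=p_Ne^{-V-N\gamma}$. We
shall need only the following property.

\begin{itemize}
\item[(M)] Along a subsequence, the Jacobi matrices of $e^{-2V}d\mu_k$,
shifted by $N$, converge to an element of $\T(\wt E)$, whose functions we
denote by $\wt M_\pm$ and $\wt W=\wt M_++\wt M_-$. Also $F_k\to F$ locally
uniformly in $\C_+$, the function $\log|F|$ is tame in
$\overline\C\setminus\wt E$, and $2\pi\mu'|F|^2|\wt W|=1$ a.e.\ on $\wt E$.
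\end{itemize}

Property (M) holds in one more situation. Let $\wt E$ be any homogeneous
set, let $\Re\gamma$ be its Green function, and let $V=0$. Let $\mu_k=\mu$
be a fixed measure with essential support $\wt E$, such that $\log\mu'$ is
integrable against harmonic measure and $\Re\gamma$ is summable over the
atoms outside $\wt E$. Then (M) is the theorem of Peherstorfer and Yuditskii
\cite{py2}, in which $F$ is an outer function times a Blaschke product; see
also \cite{chr}.

Write $O_1(1)$ for a sequence of functions that is bounded in $L^1$, with
respect to area, on bounded sets. Moduli are extended to the lower
half-plane by symmetry. In both situations
\begin{equation}\label{logF}
\log|F_k|=O_1(1).
\end{equation}
Indeed, $\int_{\wt E}|F_k|^2\mu_k'dy\le1$ and the Szeg\H o integrals are
bounded. So the integrals of $\log^+|F_k|$ against harmonic measure are
bounded. Since $F_k(i)\to F(i)\ne0$, the function $\log|F_k|$ is a
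difference of two positive harmonic functions in $\C_+$ whose values at $i$
are bounded. This gives (\ref{logF}).

\medskip
We return to the lattice. Fix an admissible set $\mathcal R$ and sequences
$r_k\to r$ in $\mathcal R$, $t_k\to\infty$, $n_k=\xi(r_k)t_k+O(1)$. We pass
to subsequences without further notice. The index $k$ marks objects attached
to $(r_k,n_k,t_k)$, while $E$ and $\Sigma_\pm$ refer to $r$. The matrices
$L(t_k)$, shifted by $n_k$, converge entrywise to a matrix $L^\infty$. From
now on $M_\pm$ and $\wh W$ are the functions of $L^\infty$; they are the
locally uniform limits of $M_{\pm,k}$ and $\wh W_k$.

Let $g_k$ be analytic in $\C_+$ with $\Re g_k=t_kK_k+n_kG_k$, and put
\[
\varphi_k^\pm=\psi^\pm_{n_k}(t_k)\,e^{\pm g_k},\qquad
Z_k=\Psi_k\diag(e^{g_k},e^{-g_k}),\qquad u_k=\log|\varphi_k^+| .
\]
By (\ref{inf}), $u_k$ is harmonic in $\overline\C\setminus[-\|L\|,\|L\|]$.
By (\ref{Psi}) and (\ref{herg}),
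\begin{equation}\label{Zu}
\log\|Z_k\|=|u_k|+O_1(1).
\end{equation}

\St{5.2} Let $x_0\in\R$, excluding $x_0=\pm\lambda$ when
$\lambda\in E_+\cap E_-$. In some disk $U$ centred at $x_0$ there are real
analytic matrices $R_k$ with $\log\|R_k\|=|u_k|+O_1(1)$.

\Pf We treat $x_0\in\Sigma_+$ and $x_0=\pm\lambda\notin E_-$. The other
cases follow by interchanging $+$ and $-$, $g_k$ and $-g_k$, and the two
columns of $Z_k$. In each case we choose a pair $(Y,X)$ and define
$\Lambda_k$ by
\[
(Ye^{g_k},Xe^{-g_k})=Z_k\Lambda_k .
\]

1. \emph{Points of $E$.} We first find a real increasing conformal variable
$y_k$ near $x_0$ and a constant $\tau>0$ such that
\begin{equation}\label{conf}
h_k=\tau\,\gamma\circ y_k+\mbox{an imaginary constant}.
\end{equation}

(a) Let $x_0\in\Sigma_+$, and let $E$ coincide near $x_0$ with an interval.
Take $\tau=1$ and $\chi=0$. Put $y_k=\sin i(h_k-h_k(x_0))$ at an inner
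point. Put $y_k=\pm\cosh(h_k-h_k(x_0))$ at a right or left end. By Statement
4.1 these maps are conformal, and they converge.

(b) Let $x_0=\pm\lambda$ be a moving end. Take $\tau=1$ and $\chi=1$. By
Statement 4.1, both $h_k-h_k(\pm\lambda_k)$ and $\gamma-\gamma(\mp1)$ are
negative multiples of $3/2$-powers of conformal variables that are positive
on the side of the gap. This determines $y_k$, with
$y_k(\pm\lambda_k)=\mp1$.

(c) Let gaps accumulate at $x_0\in\Sigma_+$. Then $r_k=r$ and $h_k=h$. The
density of $\omega$ is bounded below on $E$. So homogeneity and Statement
4.1 give $\nu(x_0-\delta,x_0+\delta)\ge{\rm const}\cdot\delta$. For a fixed
small interval $J$ around $x_0$,
\[
\Im h'(z)=-\Im z\,\Big(\int_J\frac{d\nu(x)}{|z-x|^2}+O(1)\Big),
\]
and the integral tends to infinity as $z\to x_0$. Hence $\Im h'<0$ in a
small half-disk. As the half-disk is convex, $h$ is univalent in it. Also
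$\Re h>0$ there, since $\Re h$ increases vertically. Choose the ends of the
diameter outside the boundary of $E$ in $\R$.

The image of the diameter is a segment of the imaginary axis with horizontal
slits attached, whose lengths tend to zero. Remove these slits from a
horizontal half-strip, based on the imaginary axis, that is wider than the
image of the half-disk. The resulting comb domain is the image of $\C_+$
under $\tau\gamma+i\,{\rm const}$, where $\Re\gamma$ is the Green function
of a regular compact set $\wt E$ \cite{ey}. By univalence the comb contains
the image of the open half-disk, so (\ref{conf}) defines $y$. Since
$\Im y\to0$ on the diameter, $y$ extends conformally by reflection. The set
$\wt E$ consists of a diffeomorphic image of a piece of $E$ and finitely
many intervals, so it is homogeneous.

In cases (a) and (c) take $(Y,X)=([\psi^+],[S])$, of type $m=m_+$. In case
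(b) take $(Y,X)=([\psi^+]/W,[\psi^-])$, of type $m=-1/W$. Respectively,
\begin{equation}\label{Lam}
\Lambda_k=\begin{pmatrix}1&-e^{-2g_k}/W\\0&1/W\end{pmatrix},
\qquad\Lambda_k=\diag(1/W,1).
\end{equation}
In cases (a) and (c), $e^{-2g_k}$ is bounded and tends to zero in
$U\cap\C_+$. In all three cases the first diagonal entry $\Lambda^{11}$ of
$\Lambda_k$ satisfies $\Im m=|\Lambda^{11}|^2w_+$ a.e.\ near $x_0$.

Let $\sigma$ be the measure representing $m$, restricted to a small interval
$I$ around $x_0$, and take $U$ smaller than $I$. Define $\mu_k$ by
(\ref{muk}) and put $N=\lfloor\tau t_k\rfloor$. Then
$\pi\mu_k'\circ y_k=\Im m$ a.e.\ on $I$. The hypotheses for (M) hold by
admissibility. In case (a) they follow from (\ref{sz}). In case (b) we use
the uniform integrability and $\log|W|\in L^p_{loc}$. In case (c) the Green
function and harmonic measure of $\wt E$ pull back to $H/\tau$ and
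$\nu/\tau$, which are comparable to $G$ and $\omega$.

Let $q_j(y)=\int p_j(x)e^{-2V(x)}(y-x)^{-1}d\mu_k(x)$, and let $\wt a$ be
the recurrence coefficient linking the indices $N$ and $N+1$. Put
\[
Y^\circ=e^V(q_N,\wt aq_{N+1})^T,\qquad X^\circ=e^{-V}(p_N,\wt ap_{N+1})^T .
\]
This pair has determinant $1$ and type
$m^\circ(y)=\int(x-y)^{-1}d\mu_k(x)$. The difference $m-m^\circ\circ y_k$ is
real analytic in $U$, because so is
$(x-z)^{-1}-y_k'(x)/(y_k(x)-y_k(z))$ for $x\in I$. By Statement 3.1, the
matrix $R_k=(Y,X)(Y^\circ,X^\circ)^{-1}$, taken at $y=y_k(z)$, is real
analytic. Writing $(Y^\circ,X^\circ)$ in the form (\ref{Psi}), we get
\begin{equation}\label{key}
Z_k\Lambda_k=R_k
\begin{pmatrix}1&1\\-\wt M_{+,k}&\wt M_{-,k}\end{pmatrix}
\diag\Big(\frac{d_k}{F_k\wt W_k},\frac{F_k}{d_k}\Big),\qquad
d_k=e^{g_k-N\gamma\circ y_k}.
\end{equation}
Here $\wt M_{\pm,k}$ and $\wt W_k$ belong to the model Jacobi matrix at the
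index $N$, and they obey bounds like (\ref{herg}). The function
\[
\log|d_k|=(n_k-\xi(r_k)t_k)G_k+(\tau t_k-N)\Re\gamma\circ y_k
\]
is bounded, and $d_k\to d$ with $|d|=1$ on $E$. The claim now follows from
(\ref{logF}), (\ref{Zu}) and (\ref{key}).

2. \emph{Points outside $E$.} If $x_0\in\Sigma_+$ is not a pole of $m_+$,
take $(Y,X)=([\psi^+],[S])$, with $\Lambda_k$ as in (\ref{Lam}). If it is a
pole, take $(Y,X)=([\psi^+]/m_+,[C])$, so that
\[
\Lambda_k=\begin{pmatrix}1/m_+&e^{-2g_k}m_-/W\\0&m_+/W\end{pmatrix}.
\]
In both cases $H(x_0)>0$, so $e^{-2g_k}\to0$ in $U$. If $x_0=\pm\lambda$,
take $(Y,X)=\Psi_k$; by (i) it is analytic and invertible near $x_0$.

In each case $(Y,X)$ is real analytic. On the gap, $\Im g_k$ has a constant
value $\theta_k$, and
\begin{equation}\label{gap}
R_k=Z_k\Lambda_k\diag(e^{-i\theta_k},e^{i\theta_k})
\end{equation}
has the required properties. \End

\St{5.3} The functions $u_k$ are bounded in $L^1$ on the Riemann sphere.
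Consequently the matrices $R_k$ are locally bounded.

\Pf Near every point of the sphere, $|u_k|$ is a subharmonic function plus
$O_1(1)$. This is clear where $u_k$ is harmonic, and it follows from
Statement 5.2 at the points treated there. It remains to consider
$x_0=\pm\lambda\in E_+\cap E_-$. On an interval $I$ around $x_0$ we have
$\Re g_k=0$, and $\log|\wh W_k|$ is bounded in $L^2(I)$. By (\ref{two}) and
(iii), the boundary values of $u_k$ are uniformly integrable on $I$. By
Statement 3.2, in the half-disk over $I$,
\begin{equation}\label{poi}
u_k=(\mbox{Poisson integral of }u_k1_I)+\wt u_k ,
\end{equation}
where $\wt u_k$ extends harmonically to the disk by odd reflection. The
first term is $O_1(1)$, and $|\wt u_k|$ is subharmonic.

Let $A_k$ be the mean of $|u_k|$ over the sphere, and let $\rho_k$ be the
$L^1$ norm of $|u_k|-A_k$. Suppose $\rho_k\to\infty$. An $L^1$-bounded
family of subharmonic functions is precompact in $L^1_{loc}$. Using a finite
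cover, we find that $(|u_k|-A_k)/\rho_k$ converges in $L^1$ to a subharmonic
function on the sphere. This function is constant, has mean $0$ and has norm
$1$, which is absurd. So $\rho_k$ is bounded.

It follows that $\log\|R_k\|-A_k$ is subharmonic and bounded in $L^1(U)$.
Hence $e^{-A_k}R_k$ converges to a real analytic matrix $R_*\not\equiv0$.
Likewise $|u_k|\le A_k+O(1)$ on compact subsets of $\C_+$, and
$|u_k|\ge A_k-O(1)$ at some point of a fixed compact disk in $\C_+$. By
Harnack's inequality, $u_k=\pm A_k+O(1)$ locally uniformly in $\C_+$, for
one choice of the sign.

Suppose $A_k\to\infty$. Then one column of $e^{-A_k}Z_k$ tends to zero,
while the other stays bounded. The same is true of $e^{-A_k}Z_k\Lambda_k$.
Apply (\ref{key}) at a point of $E$ other than $\pm\lambda$. It shows that
$R_*$ annihilates $(1,-\wt M_+)^T$ or $(1,\wt M_-)^T$. But $R_*$ is real on
the axis, and $\wt M_\pm$ are nonreal a.e.\ on $\wt E$. So $R_*$ vanishes on
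a set of positive measure, hence identically. This contradiction shows that
$A_k$ is bounded. \End

\St{5.4} The matrix $L^\infty$ belongs to $\T(E)$, and
\begin{equation}\label{lim}
\mathcal A_j(L^\infty)=\Theta_j(r)-\lim_k\Big(n_k\omega_k(E_{j,k})
-\frac{t_k}2\int x^2d\eta_{j,k}\Big)\pmod1 .
\end{equation}

\Pf By Statement 5.3 we may assume that $\varphi_k^\pm\to\varphi^\pm$ in
$\C_+$, with $\varphi^+\varphi^-\wh W=W$. We may also assume that the
numbers $e^{i\theta_k}$ converge in every gap, and that $R_k\to R$ in the
disk under consideration. The matrix $R$ is invertible, since $\det R_k$ is
$\pm1$ or $W$. The matrices $\Lambda_k$ have diagonal limits.

1. \emph{The set $E$.} In the limit, (\ref{key}) gives
\begin{equation}\label{col}
\Lambda^{11}\varphi^+\binom1{-M_+}=\frac d{F\wt W}\,R\binom1{-\wt M_+},
\end{equation}
and it shows that $(1,M_-)^T$ is proportional to $R(1,\wt M_-)^T$. As $R$ is
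real, $M_+=-\overline{M_-}$ is nonreal a.e.\ on $E$. In particular $M_\pm$
are not rational, so no off-diagonal entry of $L^\infty$ vanishes.

For a vector $(v_1,v_2)^T$, the quantity $|\Im\overline v_1v_2|$ is
preserved by $R$. So (\ref{col}) and (M) give
\[
|\Lambda^{11}\varphi^+|^2\Im M_+=\frac1{2|F|^2|\wt W|}=\pi\mu'
=|\Lambda^{11}|^2w_+ .
\]
Together with the symmetric case, this reads
\begin{equation}\label{mod}
|\varphi^\pm|^2|\wh W|=2w_\pm\quad\mbox{a.e.\ on }E\cap\Sigma_\pm .
\end{equation}

2. \emph{The gaps.} By (\ref{gap}), near a point outside $E$ the vectors
$(1,-M_+)^T$ and $(1,M_-)^T$ are proportional to the columns of the
invertible real analytic matrix $R$. Hence the resolvent entries $-1/\wh W$,
$M_+/\wh W$ and $M_+M_-/\wh W$ are real analytic there. So $L^\infty$ has no
spectrum outside $E$, and $L^\infty\in\T(E)$.

The columns of $R$ do not vanish. Therefore, in $\Sigma_\pm\setminus E$, the
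function $\varphi^\pm$ has a simple zero for each pole of $M_\pm$ and a
simple pole for each pole of $m_\pm$. These cancel if they coincide, and
there are no others. Put
\[
f=\frac{\varphi^+}{W_-}=\frac{W_+}{\wh W\varphi^-}.
\]
Use the first expression on $\overline{\Sigma_+}$ and the second on
$\Sigma_-$. We find that $f$ continues meromorphically through every gap,
and that $f\lim e^{-i\theta_k}$ is real there. Its order at a point $p$ is
$1-\kappa(p)$ if $p$ is a pole of $M_+$, and $-\kappa(p)$ otherwise. By
(\ref{mod}), $|f^2\wh W|=\varrho$ a.e.\ on $E$.

3. \emph{The function $\log|f|$ is tame near every point of $E$.} By
(\ref{col}), $\Lambda^{11}\varphi^+=\Phi d/(F\wt W)$, where
$\Phi=R^{11}-R^{12}\wt M_+$. Applying $R$ and $R^{-1}$ in turn, we get
\[
|\Phi|\le{\rm const}\,(1+|\wt M_+|),\qquad
1/|\Phi|\le{\rm const}\,(1+|M_+|).
\]
So $\log|\Lambda^{11}\varphi^+|$ is tame. The ratio
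$f/(\Lambda^{11}\varphi^+)$ is $1/W_-$ or $W_+$, and it is analytic with
bounded argument in $\Omega\cap U$. The symmetric cases are the same, with
the additional tame term $\log|\wh W|$. At $\pm\lambda\in E_+\cap E_-$ we
pass to the limit in (\ref{poi}). By uniform integrability, $\log|\varphi^+|$
is the Poisson integral of an $L^1$ function plus a locally bounded
function, so it is tame too.

4. \emph{The phase.} We claim that in $\Omega$
\begin{equation}\label{rep}
\log|f^2\wh W|=\int\log\varrho\;\omega(z,dx)+G(z)
-\sum_i\varepsilon_iG(z,x_i)+2\sum_p\kappa(p)G(z,p).
\end{equation}
By step 2, the difference of the two sides is harmonic in $\Omega$,
including infinity, and its boundary values vanish a.e. By step 3 it is tame
near every point of $E$. So it tends to zero on $E$ and vanishes identically.

Take a symmetric loop around $E_j$ that avoids the zeros and poles. Call the
integral of the outer normal derivative over this loop, divided by $2\pi$,
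the \emph{flux}. By Green's formula, the flux of $\int\phi\,\omega(z,dx)$ is
$\int\phi\,d\eta_j$. The flux of $G(\cdot,p)$ is $\omega(p,E_j)$, less $1$
if the loop encloses $p$. Hence the flux of $\Re g_k$ is the bracket in
(\ref{lim}). In both gaps crossed by the loop, $\arg f=\lim\Im g_k$ modulo
$\pi$. So the flux of $\log|f|$ is, modulo $1$, the limit in (\ref{lim}).

Let $\wh W_0$ be the function (\ref{What}) with all $x_i=\alpha_i$. The flux
of $\log|\wh W_0|$ is $1$. By (\ref{rep}),
\[
\begin{split}
\log|f|={}&\frac12\int\log\varrho\;\omega(z,dx)+\sum_p\kappa(p)G(z,p)
+\frac{G(z)-\log|\wh W_0|}2\\
&+\frac12\sum_i\Big(\log\Big|\frac{z-x_i}{z-\alpha_i}\Big|
-\varepsilon_iG(z,x_i)\Big).
\end{split}
\]
Modulo $1$, the first line has flux $\Theta_j(r)$. The $i$-th term of the
second line has flux
$-\frac12\varepsilon_i(\omega(x_i,E_j)-\omega(\alpha_i,E_j))$ modulo $1$,
whether or not the loop encloses $x_i$. By (\ref{abel}) this proves
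(\ref{lim}). \End

We arrive at the main result.

\St{5.5} Let $c_n(t)$ solve the Volterra lattice (\ref{volt}) with bounded
positive initial values, and let $\mathcal R$ be an admissible set. Let
$\xi(r)$ be the velocity (\ref{xi}), and let $\wh c$ be the reflectionless
solution with spectrum (\ref{Er}) and phase (\ref{phase}). Then for every
$i\in\mathbb Z$ and every $\ell>0$,
\begin{equation}\label{main}
c_{n+i}(t)=\wh c_i(n,t;r)+o(1),\qquad t\to+\infty,
\end{equation}
uniformly over $r\in\mathcal R$ and integers $n$ with $|n-\xi(r)t|\le\ell$.

\Pf It suffices to show that $\wh L(n_k,t_k;r_k)\to L^\infty$ along the
sequences considered above. First, $\Theta_j(r_k)\to\Theta_j(r)$. This is
trivial if $r_k=r$. In the finite-gap case the integrands in (\ref{shift})
converge in measure. They are uniformly integrable, by the definition of an
admissible set, because $\log|W_\pm|$ is bounded in $L^4$, and because
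$d\omega/dx$ is bounded in $L^{3/2}$. The sum in (\ref{shift}) converges by
dominated convergence, since by (i) no point of $\mathcal P_\pm$ approaches
the cut.

So, by Statement 5.4, the Abel coordinates of $\wh L(n_k,t_k;r_k)$ tend to
those of $L^\infty$. The continuity of the inverse Abel map completes the
proof. \End

Finally we check the hypotheses for particular initial values. We say that
$L_\pm$ is of \emph{Szeg\H o class} if three conditions hold: $E_\pm$ is
homogeneous, $\log w_\pm$ is integrable against the harmonic measure of
$E_\pm$, and the Green function of $E_\pm$ is summable over the eigenvalues
of $L_\pm$ outside $E_\pm$.

\St{5.6} (a) On each half-line let $c_n(0)$ differ by a summable sequence
from a finite-gap background, the two backgrounds being arbitrary. Then there
is a compact countable set of velocities such that (\ref{main}) holds
uniformly for $n/t=\xi(r)$ in any compact set disjoint from it.

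(b) Let $L_\pm$ be of Szeg\H o class, and let $E_\pm$ be finite unions of
intervals. Then (\ref{main}) holds on almost every ray. This is so, in
particular, if on each half-line
\[
c_n^{1/2}(0)=c_\pm^{1/2}+e_n+d_{n+1}-d_n,\qquad c_\pm>0,\qquad
\sum(|e_n|+d_n^2)<\infty .
\]

(c) Let $L_\pm$ be of Szeg\H o class. Then (\ref{main}) holds on the ray
$n=\xi(r)t$ whenever $r\ne0$, $E(r)\ne\emptyset$, and $\sqrt r$ lies outside
the spectra of $L(0)$ and $L_\pm$. If $E_\pm$ are Cantor sets, the last
condition holds for an open dense set of $r$.

\Pf For a finite union of intervals, the Green function near the set is
comparable in the gaps to the square root of the distance to the nearest
end. The density of harmonic measure is comparable to the reciprocal of this
square root.

(a) A summable perturbation of a finite-gap matrix is of Szeg\H o class
\cite{fs}. Its transfer matrices are locally uniformly bounded inside the
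bands, so $\log w_\pm$ is locally bounded there. Hence every compact set of
numbers $r\ne0$ satisfying (i) is admissible. The remaining $r$ either have
$\xi(r)=0$ or belong to a compact countable set. Now apply Statement 4.2.

(b) Apart from (i), only the convergence of the integral (\ref{sz}) at a
moving end is in question. By Fubini's theorem,
$|\log w_\pm(x)|\,|x-\lambda|^{-1/2}$ is integrable near $\lambda$ for almost
every $\lambda\in E_\pm$. By Statement 4.2, $\xi$ is onto and maps null sets
to null sets. The displayed condition implies the Szeg\H o class by
\cite[Theorem 1]{dhs}.

(c) The sets $E$ and $E_\pm$ coincide in a neighbourhood of the compact set
$E\cap\Sigma_\pm$. By the maximum principle their Green functions are
comparable there, and hence so are their harmonic measures. Thus $r$ is
admissible. For Cantor sets $E_\pm$, the three spectra are nowhere dense.
\End

Part (b) includes the tails $|n|^{-\alpha}\cos\beta n$ with $\alpha>1/2$ and
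$0<\beta<2\pi$. In the case computed in \cite{ver}, $u^\pm=v^\pm=c_\pm$ with
$c_+>c_-$. There $E(r)^2=[0,4c_-]\cup[r,4c_+]$ for $4c_-<r<4c_+$, and
(\ref{main}) is the modulated one-gap wave of that paper. For smaller or
larger $r$ the set $E(r)$ is a single interval, and $\wh c$ equals $c_+$ or
$c_-$ respectively.

\end{document}
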